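# Strong AMD codes whose tag length does not depend on the message length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong algebraic manipulation detection (AMD) code with error $2^{-\kappa}$ needs about $2\kappa$ bits of redundancy. In the known constructions the redundancy also grows without bound with the message length, and for systematic codes this is unavoidable. We show that $2\kappa+O(\log\kappa)$ bits suffice for every message length, in cyclic groups of arbitrary order. The optimal tag length is therefore $(2+o(1))\kappa$, uniformly in the message length. For bit strings of length $\nu$ under XOR we obtain $2\kappa+O(\log\kappa+\log\log\nu)$, an exponential improvement in the dependence on the length. The codes can be sampled, encoded and decoded in polynomial time. We also show that the classical lower bound on the group order is off by a factor of at least 2 for long messages.

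## 1. Introduction

Logarithms are to base 2, and $[h]=\{1,\dots,h\}$.

A *strong AMD code* with $m$ messages, in an abelian group $G$ of order $n$, consists of disjoint sets $A_1,\dots,A_m\subseteq G$ with a probability distribution on each. Message $s$ is encoded as a random $g\in A_s$. The code has *error* at most $\varepsilon$ if, for all $s$ and all $\Delta\ne0$,
$$\Pr\Big[g+\Delta\in\bigcup_{s'\ne s}A_{s'}\Big]\le\varepsilon .$$
Its *tag length* is $\log(n/m)$. Cramer, Dodis, Fehr, Padró and Wichs [2] introduced these codes and measured their efficiency by
$$\varpi(\kappa,u)=\min\{\log n-u:\ m\ge 2^u,\ \varepsilon\le2^{-\kappa}\}.$$

### Previous results

Every strong AMD code satisfies
$$n\ge (m-1)/\varepsilon^2+1 \tag{1}$$
(see [2, 3]). The bounds of [2] are
$$2\kappa-2^{1-u}\le\varpi(\kappa,u)\le 2\kappa+2\log(1+u/\kappa)+O(1).$$

For fixed $\varepsilon$, Cramer, Padró and Xing [4] took $\log u$ as the benchmark for an optimal tag length and met it with a randomized construction. This benchmark is a true lower bound for *systematic* codes, which have the form $s\mapsto(s,x,f(s,x))$ with $x\in G_1$ and $f(s,x)\in G_2$. Indeed, if $\varepsilon<1$ then the functions $f(s,\cdot)$ are distinct, so $m\le|G_2|^{|G_1|}\le 2^{n/m}$. To my knowledge, no strong AMD codes with fixed error below 1 and tag length $o(\log u)$ were known in any family of groups.

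Paterson and Stinson [10] studied exact optimality. Let $\varepsilon_s$ be the best success probability against message $s$, and let $U=\bigcup A_s$. Choosing a random shift, or guessing the encoding, gives respectively
$$\varepsilon_s\ge\frac{|U|-|A_s|}{n-1},\qquad \varepsilon_s\ge\frac1{|A_s|}. \tag{2}$$
A code is *R-optimal* if the first bound is tight for every $s$, and *G-optimal* if the second is. They proved that no code with $m\ge3$ and error below 1 is both. For later constructions meeting one of the two bounds, see [7, 11, 12].

### New results

Below, $C$ is an absolute constant.

**Theorem 1.** For all integers $\kappa\ge2$ and $n\ge1$, the group $\mathbb Z_n$ contains a strong AMD code with error at most $2^{-\kappa}$ and at least $\lfloor n/(C\kappa^{20}4^\kappa)\rfloor$ messages. Consequently, for every $u\ge1$,
$$2\kappa-1\le\varpi(\kappa,u)\le2\kappa+20\log\kappa+O(1).$$

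So (1) is tight up to a factor polylogarithmic in $1/\varepsilon$, for all $m\ge 2$ at once. In particular, constant error needs only a constant number of redundant bits. The codes meet the first bound in (2) up to a constant factor, and the second up to a factor $O(\kappa^{20})$.

**Theorem 2.** For all integers $\kappa,\nu\ge2$, the group $\mathbb F_2^\nu$ contains a strong AMD code with error at most $2^{-\kappa}$ and at least $\lfloor 2^\nu/(C(\kappa\log\nu)^74^\kappa)\rfloor$ messages.

The next theorem shows that some loss relative to (1) is necessary. It also shows that exactly G-optimal codes cannot have bounded tag length.

**Theorem 3.** Fix $0<\varepsilon<1$. Every sequence of strong AMD codes with error at most $\varepsilon$ and $m\to\infty$ satisfies $n\ge(2-o(1))m/\varepsilon^2$. If the codes are G-optimal, then $n/m\to\infty$.

The constants and exponents are not optimized. For short messages, the construction of [2] remains better.

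### Method

We first allow the encoder and decoder to share a random string and a tamper-proof check value. Section 2 removes both at a cost of about $2\kappa+\log W$ bits, provided that shifts can affect the check in at most $2^W$ ways. The task is then to make $W$ independent of the message length. We do this by making each check symbol depend on only ten small random variables, even after tampering.

A shift of the data is likely to change one of several fingerprints. These fingerprints are much shorter than the message, but too long to store. Instead, they determine the *direction* in which other parts of the message, called helpers, are randomly translated. A translation is a bijection, so this costs no redundancy. Finally, the helpers are mixed into the data, so that a shift of a helper becomes a shift of the data.

Three known ideas are used. The fingerprints use the convexity argument of Behrend [1]. The helpers adapt the nearly orthogonal directions in the Ruzsa–Szemerédi graphs of Fischer et al. [5]. Section 2 is a sampling argument in the style of Newman [8].

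## 2. From schemes to codes

A *$(K,\lambda)$-family* in $G$ is a collection of disjoint $K$-sets $A_s$, with union $U$, such that
$$|(A_s+\Delta)\cap U|\le\lambda\qquad\text{for all $s$ and all }\Delta\neq0.$$
With uniform encoding, it is a strong AMD code with error at most $\lambda/K$. It is also a bounded generalized strong external difference family in the sense of [10].

A *scheme* on a finite abelian group $X$ consists of finite sets $S,\Omega,\Sigma$ and, for each $\tau\in\Omega$, an injection $E_\tau:S\to X$ and a *check* $T_\tau:X\to\Sigma$. For $s\in S$ and $\Delta\in X$, define $f_{s,\Delta}:\Omega^2\to\Sigma$ by
$$f_{s,\Delta}(\tau,\tau')=T_{\tau'}(E_\tau(s)+\Delta).$$

- The scheme has *error* at most $\eta$ if $\Pr_\tau[f_{s,\Delta}(\tau,\tau)=f_{s,0}(\tau,\tau)]\le\eta$ for all $s$ and all $\Delta\ne0$, where $\tau$ is uniform in $\Omega$.
- It has *complexity* at most $W$ if there are at most $2^W$ distinct functions $f_{s,\Delta}$, including those with $\Delta=0$.

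The *trivial scheme* has $S=\Sigma=X$, $|\Omega|=1$ and $E=T=\mathrm{id}$. Its error is 0 and its complexity is $\log|X|$.

**Lemma 4.** Let $q\ge2$ and $\ell\ge\log q$ be integers. Suppose a scheme on $X$ has error at most $1/q$ and complexity at most $\ell$. Let $I$ and $\Gamma$ be abelian groups of orders $q\ell$ and $q$. Then $X\times I\times\Gamma$ contains a $(q\ell,36\ell)$-family of $|S|$ sets.

*Proof.* Choose $\tau_i\in\Omega$ for $i\in I$, and a function $g:I\times\Sigma\to\Gamma$, all uniformly and independently. Put
$$A_s=\Big\{\big(E_{\tau_i}(s),\ i,\ g(i,T_{\tau_i}(E_{\tau_i}(s)))\big):i\in I\Big\}.$$
These sets have size $q\ell$. They are disjoint because each $E_\tau$ is injective.

Fix $s$ and a nonzero shift $(\Delta,\delta,\gamma)$. If the shift moves the $i$-th element of $A_s$ into $U$, then
$$g\big(i+\delta,f_{s,\Delta}(\tau_i,\tau_{i+\delta})\big)-g\big(i,f_{s,0}(\tau_i,\tau_i)\big)=\gamma. \tag{3}$$
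There are three cases.

- If $\delta=0$ and $\Delta=0$, then $\gamma\ne0$ and (3) never holds.
- If $\delta=0$ and $\Delta\ne0$, the events (3) are independent for different $i$. The two arguments of $g$ coincide with probability at most $1/q$, so each event has probability at most $2/q$.
- If $\delta\ne0$, properly 3-colour the graph on $I$ that joins $i$ to $i\pm\delta$. Within one colour class the pairs $\{i,i+\delta\}$ are disjoint. Conditional on all the $\tau_i$, the events (3) in that class are therefore independent, each with probability $1/q$.

In each case, $I$ splits into at most three classes, depending only on $\delta$. The probability that (3) holds at least $12\ell$ times in a given class is at most
$$\binom{q\ell}{12\ell}(2/q)^{12\ell}\le(e/6)^{12\ell}\le2^{-12\ell}.$$

The events depend on $(s,\Delta)$ only through the pair of functions $(f_{s,\Delta},f_{s,0})$. A union bound therefore needs at most $2^{2\ell}\cdot q\ell\cdot q\cdot3\le2^{6\ell}$ terms. The construction succeeds with probability at least $1-2^{-6\ell}$. ∎

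**Lemma 5.** If $n\ge n_1n_2n_3$, then a $(K,\lambda)$-family in $\mathbb Z_{n_1}\times\mathbb Z_{n_2}\times\mathbb Z_{n_3}$ yields a $(K,8\lambda)$-family in $\mathbb Z_n$ with the same number of sets.

*Proof.* Apply the injection $\iota(y)=y_1+n_1y_2+n_1n_2y_3$, using least nonnegative residues. Fix $\Delta\ne0$ in $\mathbb Z_n$, and suppose $\iota(y')-\iota(y)\equiv\Delta\pmod n$.

The integer $\iota(y')-\iota(y)$ has at most two possible values. Given that value, the integer $y_1'-y_1$ is determined modulo $n_1$, so it has at most two values. Given both, $y_2'-y_2$ has at most two values, and then $y_3'-y_3$ is determined. Thus $y'-y$ is one of at most eight nonzero group elements, which depend only on $\Delta$. ∎

## 3. Fingerprints and helpers

### 3.1 Fingerprints

Let $h,N,B,H$ be positive integers, and put
$$A=(2h)^{h+1},\qquad Q=(B+2A)H,\qquad M=2BN.$$
A *row message* is a list of vectors
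$$\alpha_1,\dots,\alpha_h\in\{0,\dots,H-1\}^N,\qquad \beta_1,\dots,\beta_h\in\{0,\dots,B-1\}^N.$$
For $a\in[h]$ and $r\in[2h]$, define
$$d_a(r)=(B+A)\alpha_a+\beta_a+\sum_{i=1}^h r^i\alpha_i. \tag{4}$$
Since $\sum_{i=1}^h r^i\le A$, the entries of $d_a(r)$ lie in $[0,Q)$. Let $y_a(r)\in[0,Q^N)$ be the integer whose base-$Q$ digit vector is $d_a(r)$.

**Lemma 6.** For any fixed $r_1,\dots,r_h\in[2h]$, the integers $y_1(r_1),\dots,y_h(r_h)$ determine the row message.

*Proof.* In each of the $N$ coordinates, (4) reads $d=\Lambda\alpha+\beta$ with $d,\alpha,\beta\in\mathbb Z^h$. Here $\Lambda$ is $B+A$ times the identity plus a nonnegative matrix with row sums at most $A$. Hence $\|\Lambda x\|_\infty\ge B\|x\|_\infty$ for all real $x$. The vector $\Lambda^{-1}\big(d-\frac{B-1}2\mathbf 1\big)$ therefore differs from $\alpha$ by less than $1/2$ in each entry. Rounding recovers $\alpha$, and then $\beta$. ∎

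For integers $y,y'\in[0,Q^N)$ with digit vectors $d,d'$, define the *fingerprint*
$$\Phi(y,y')=\big(d\bmod M,\ \ |d|^2,\ \ \lfloor2d'/Q\rfloor,\ \ \langle d,d'\rangle\big).$$
The residue and floor are taken entrywise, and $|\cdot|$ is the Euclidean norm. If $y\ge Q^N$ or $y'\ge Q^N$, put $\Phi(y,y')=\bot$. Fingerprints lie in a set $Z$ with
$$|Z|\le1+(2M)^N(NQ^2)^2. \tag{5}$$

**Lemma 7.** Fix a row message, indices $a,b\in[h]$, and $r_0\in[2h]$. Let $P,P'\ge Q^N$, let $\delta\in\mathbb Z_P$ be nonzero, and let $\delta'\in\mathbb Z_{P'}$. Then
$$\Phi\big((y_a(r_0)+\delta)\bmod P,\ (y_b(r)+\delta')\bmod P'\big)=\Phi\big(y_a(r_0),y_b(r)\big)$$
holds for at most $h$ values $r\in[2h]$.

*Proof.* Suppose equality holds for $h+1$ values of $r$, and consider only those values. The right side is never $\bot$, so the shifted integers have digit vectors. Put $d=d_a(r_0)$, and write the shifted digit vectors as $d+D$ and $d_b(r)+D'(r)$. Since $\delta\ne0$, we have $D\ne0$. The first two components of $\Phi$ give
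$$D\equiv0\pmod M,\qquad |D|^2=-2\langle D,d\rangle. \tag{6}$$

By the third component, each entry of $D'(r)$ has absolute value less than $Q/2$. Also $\sum_{j=0}^{N-1}D'(r)_jQ^j\equiv\delta'\pmod{P'}$. So the difference $x$ of two vectors $D'(r)$ satisfies $|x_j|\le Q-1$, and $\sum_jx_jQ^j$ is a multiple of $P'$ of absolute value less than $Q^N$. This sum is therefore zero, and looking at the lowest nonzero entry shows that $x=0$. Thus $D'(r)=D'$ does not depend on $r$.

The fourth component now gives
$$\langle D,d_b(r)\rangle+\langle d+D,D'\rangle=0.$$
By (4), the left side is a polynomial in $r$ of degree at most $h$. It has $h+1$ roots, so its coefficients $\langle D,\alpha_i\rangle$ vanish for all $i\in[h]$.

Applying (4) to $d$ gives $\langle D,d\rangle=\langle D,\beta_a\rangle$. By (6) and Cauchy–Schwarz, $|D|\le2|\beta_a|<M$. But $D$ is nonzero and divisible by $M$, a contradiction. ∎

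### 3.2 Helpers

Write $\|x\|$ for the distance from $x$ to 0 in $\mathbb R/\mathbb Z$. Identify $Z$ with a subset of $\{\pm1\}^L$ whose elements are at pairwise Hamming distance at least $L/4$. By the Gilbert–Varshamov bound, we may take $L=O(\log|Z|)$.

**Lemma 8.** Let $J$ be a finite set and let $P\ge(16L)^{|J|L}$. There are homomorphisms $\theta_{e,z}:\mathbb Z_P\to\mathbb R/\mathbb Z$, for $e\in J$ and $z\in Z$, with the following property. For every list $(z_e)_{e\in J}$ in $Z$, there is $v\in\mathbb Z_P$ such that
$$\|\theta_{e,z_e}(v)-\theta_{e,z}(v)\|\ge1/16\qquad\text{for all $e\in J$ and all }z\ne z_e.$$

*Proof.* Put $R=16L$, and fix a bijection $\pi:J\times[L]\to\{0,\dots,|J|L-1\}$. Define
$$\chi_{e,i}(w)=R^{\pi(e,i)}w/P\bmod1,\qquad\theta_{e,z}=\sum_{i=1}^Lz_i\chi_{e,i}.$$

Given the list, let $\xi\in[0,1)$ have exactly $|J|L$ base-$R$ digits after the point. The digit in place $\pi(e,i)+1$ is $4$ if $(z_e)_i=1$, and $R-4$ otherwise. Put $v=\lfloor P\xi\rfloor$. Then
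$$\|\chi_{e,i}(v)-4(z_e)_i/R\|\le2/R,$$
because the later digits and the rounding each contribute at most $1/R$.

The difference $\theta_{e,z_e}(v)-\theta_{e,z}(v)$ is the sum of $2(z_e)_i\chi_{e,i}(v)$ over the positions $i$ where $z$ and $z_e$ differ. Each term has a real representative in $[\frac1{4L},\frac3{4L}]$, and there are between $L/4$ and $L$ terms. So the sum has a representative in $[\frac1{16},\frac34]$. ∎

## 4. Cyclic groups

**Proposition 9.** For all integers $h\ge2$ and $n_0\ge1$, there is a scheme on a cyclic group of order at most $n_0$ with $|S|\ge n_0/6$, error at most $5\cdot2^{-h}$, and complexity $O(h^{20})$.

*Proof.* Let $\nu=\log n_0$, and let $C_0$ be a large absolute constant. If $\nu\le C_0h^{20}$, use the trivial scheme on $\mathbb Z_{n_0}$. From now on assume $\nu>C_0h^{20}$. In particular, $\nu$ is large and $h\le\nu^{1/20}$.

**Parameters.** Put $F=h(h+1)$. Use Section 3 with
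$$N=\lfloor\sqrt\nu\rfloor,\qquad B=2ANF,\qquad H=\Big\lfloor\frac{Y}{B+2A}\Big\rfloor-1,\qquad\text{where }Y=n_0^{1/(NF)}.$$
Then $Y-2(B+2A)\le Q\le Y-1$. We have $\log Y\ge\nu^{0.4}/2$, whereas $\log\big(4(B+2A)NF\big)=O(h\log\nu)$. So $H\ge1$, and Bernoulli's inequality gives
$$Q^{NF}\ge n_0\big(1-2(B+2A)NF/Y\big)\ge n_0/2. \tag{7}$$

Consider the $F$ integers
$$1+\big(\lceil Q^N/F!\rceil+i\big)F!\qquad(0\le i<F).$$
They are pairwise coprime. Indeed, a prime dividing two of them divides their difference, hence divides $F!$, which is impossible. They lie between $Q^N$ and $Q^N+F\cdot F!$. Since $F\cdot F!<2^N$, they are at most $(Q+1)^N\le Y^N$.

Label them $P_{c,a}$, for $c\in[h]$ and $0\le a\le h$, so that $P_{c,0}\le P_{c,a}$. The group
$$X=\prod_{c\in[h]}\Big(\mathbb Z_{P_{c,0}}\times\prod_{a\in[h]}\mathbb Z_{P_{c,a}}\Big)$$
is cyclic, of order at most $Y^{NF}=n_0$. We view an element of $X$ as having $h$ rows. Row $c$ consists of a *helper* $w_c\in\mathbb Z_{P_{c,0}}$ and *data blocks* $x_{c,a}\in\mathbb Z_{P_{c,a}}$. Residues are identified with their least nonnegative representatives.

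Let $J$ be the set of tuples $(c,a,b,r,r')\in[h]^3\times[2h]^2$ with $a\ne b$. Since $\log M=O(h\log\nu)$ and $\log Q\le\sqrt\nu$, the bound (5) gives $L=O(h\sqrt\nu\log\nu)$. Hence
$$|J|L\log(16L)=O(h^6\sqrt\nu\log^2\nu)=O(\nu^{0.8}\log^2\nu).$$
By (7), $\log P_{k,0}\ge(\nu-1)/F\ge\nu^{0.9}/4$ for each $k\in[h]$. So Lemma 8 applies to each $\mathbb Z_{P_{k,0}}$. Call the resulting homomorphisms $\theta^k_{e,z}$.

**Messages.** A message consists, for each $c\in[h]$, of a row message and an element $\sigma_c\in\mathbb Z_{P_{c,0}}$. Since $HB=Q/(1+\frac1{NF})$, (7) gives
$$|S|\ge(HB)^{NF}\ge Q^{NF}/3\ge n_0/6.$$

Let $y_{c,a}(r)$ be the integers of Section 3.1 for the $c$-th row message. For $e=(c,a,b,r,r')\in J$, put
$$z_e=\Phi\big(y_{c,a}(r),y_{c,b}(r')\big).$$
Let $v_k\in\mathbb Z_{P_{k,0}}$ be the element that Lemma 8 gives for this list. The $v_k$ depend only on the row messages.

**Encoding.** The random string $\tau$ consists of independent uniform variables
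$$j_c\in\{0,1\},\qquad t_{c,a}\in\{0,1\},\qquad r_{c,a}\in[2h]\qquad(c,a\in[h]).$$
Define $E_\tau(s)$ by
$$w_c=(\sigma_c+j_cv_c)\bmod P_{c,0},\qquad x_{c,a}=\big(y_{c,a}(r_{c,a})+t_{c,a}w_c\big)\bmod P_{c,a}.$$
For an arbitrary element of $X$, put
$$\hat y_{c,a}=(x_{c,a}-t_{c,a}w_c)\bmod P_{c,a}.$$
On $E_\tau(s)$ this equals $y_{c,a}(r_{c,a})$. By Lemma 6, these values determine the row messages. The row messages determine the $v_c$, and then the $w_c$ determine the $\sigma_c$. So $E_\tau$ is injective.

**The check.** The check $T_\tau$ has one entry for each $(c,a,b,k)\in[h]^4$ with $a\ne b$ and $k\ne c$. This entry is
$$\big\lfloor32\,\theta^k_{e,z}(w_k)\big\rfloor,\qquad\text{where } e=(c,a,b,r_{c,a},r_{c,b}),\quad z=\Phi(\hat y_{c,a},\hat y_{c,b}),$$
and the value of $\theta^k_{e,z}$ is taken in $[0,1)$.

**Complexity.** Fix $s$ and $\Delta$. Entry $(c,a,b,k)$ of the check reads only the blocks $w_c,w_k,x_{c,a},x_{c,b}$. So this entry of $f_{s,\Delta}(\tau,\tau')$ is a function of the ten variables
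$$j_c,\ j_k,\ t_{c,a},\ t_{c,b},\ r_{c,a},\ r_{c,b},\qquad t'_{c,a},\ t'_{c,b},\ r'_{c,a},\ r'_{c,b}.$$
These take $2^{10}h^4$ joint values. There are at most $h^4$ entries, each with 5 bits. The complexity is therefore at most $5\cdot2^{10}h^8$.

**Error.** Fix $s$ and $\Delta\ne0$. Choose a row $c$ in which $\Delta$ is nonzero. We compare the checks of $E_\tau(s)$ and $E_\tau(s)+\Delta$, revealing $\tau$ in three stages.

*Stage 1: a data block changes.* Reveal $j_c$. This fixes the integers $w_c$ and $w_c^*=(w_c+\Delta_{c,0})\bmod P_{c,0}$. The shift changes $\hat y_{c,a}$ by
$$\delta_a=\Delta_{c,a}-t_{c,a}(w_c^*-w_c)\in\mathbb Z_{P_{c,a}}.$$
If $\Delta_{c,0}=0$, then some $\delta_a$ is nonzero. Otherwise $0<|w_c^*-w_c|<P_{c,a}$ for every $a$, so each $\delta_a$ vanishes for at most one value of $t_{c,a}$. Reveal $t_{c,1},\dots,t_{c,h}$. Except with probability at most $2^{-h}$, some $\delta_a$ is nonzero. Fix such an $a$.

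*Stage 2: a fingerprint changes.* All the $\delta_b$ are now fixed. Reveal $r_{c,a}$, and then the $r_{c,b}$ with $b\ne a$. By Lemma 7, each fingerprint $\Phi(\hat y_{c,a},\hat y_{c,b})$ is unchanged with probability at most $1/2$. Given $r_{c,a}$, these events are independent for different $b$.

Except with probability at most $2^{-(h-1)}$, there is therefore some $b\ne a$ whose fingerprint changes from $z_e$ to a value $z\ne z_e$, where $e=(c,a,b,r_{c,a},r_{c,b})$. Fix such a $b$. Both $e$ and $z$ are determined by the variables of row $c$.

*Stage 3: the check changes.* Let $k\ne c$. If entry $(c,a,b,k)$ is unchanged, then
$$\Big\|\theta^k_{e,z}(\sigma_k+\Delta_{k,0})-\theta^k_{e,z_e}(\sigma_k)+j_k\big(\theta^k_{e,z}(v_k)-\theta^k_{e,z_e}(v_k)\big)\Big\|<\frac1{32}.$$
By Lemma 8, this cannot hold for both values of $j_k$, whatever the value of $\Delta_{k,0}$. The $h-1$ bits $j_k$ with $k\ne c$ are independent and have not been revealed. So all these entries are unchanged with probability at most $2^{-(h-1)}$.

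Adding the three failure probabilities gives $5\cdot2^{-h}$. ∎

**Proof of Theorem 1.** Let $q=2^{\kappa+9}$. Let $h$ be the least power of two with $h\ge\kappa+12$, so that $5\cdot2^{-h}\le1/q$. Choose a power of two $\ell=O(\kappa^{20})$ that exceeds both $\log q$ and the complexity bound of Proposition 9. That bound does not depend on $n_0$.

Put $n_0=\lfloor n/(q^2\ell)\rfloor$. If $n_0=0$, the claim is vacuous for large $C$. Otherwise apply Proposition 9, then Lemma 4 with cyclic $I$ and $\Gamma$, and then Lemma 5. The result is a $(q\ell,288\ell)$-family in $\mathbb Z_n$ with at least $n/(12q^2\ell)$ sets. Its error is at most $288/q<2^{-\kappa}$.

Taking $n=\lceil C\kappa^{20}4^\kappa2^u\rceil$ gives the upper bound on $\varpi$. The lower bound is from [2]. ∎

## 5. Bit strings

In $\mathbb F_2^\nu$ we use Hamming weights as fingerprints. They are short enough to be put directly into the check. The parameters in this section are independent of those in Sections 3 and 4.

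**Proposition 10.** For all integers $h,\nu\ge2$, there is a scheme on $\mathbb F_2^\nu$ with $|S|\ge2^{\nu-1}$, error at most $2\cdot2^{-h}$, and complexity $O((h\log\nu)^7)$.

*Proof.* Let $\rho$ be the least power of two with $\rho\ge3\log\nu+5$. Put
$$H=2\rho h,\qquad B=Hh,\qquad N=\lfloor\nu/(H+B)\rfloor.$$
If $N<\rho$, then $\nu=O(\rho^2h^2)$ and the trivial scheme suffices. So assume $N\ge\rho$.

Split a word into helpers $w_1,\dots,w_H\in\mathbb F_2^N$, data blocks $x_1,\dots,x_B\in\mathbb F_2^N$, and fewer than $H+B$ leftover bits. Index the bits in a block by $0,\dots,N-1$, cyclically. Assign a helper $k(b)$ to each $b\in[B]$, using each helper exactly $h$ times. Fix a prime $p$ with $4\nu<p\le8\nu$.

**Messages.** A message consists of strings $d_1,\dots,d_B,y_1,\dots,y_H\in\{0,1\}^N$ and the leftover bits. We require that every *window*
$$\sigma_{k,j}=\sum_{i=0}^{\rho-1}2^iy_{k,j+i}$$
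lie in $[8\nu^2,\,2^\rho-8\nu^2)$. There are at most $\nu$ windows, so this excludes a fraction at most $16\nu^3/2^\rho\le1/2$ of all strings.

Put $d_0=0$. For $r\in[4B]$, let $c_j(r)=0$ when $0\le j<\rho$, and let
$$c_j(r)=\sum_{b=0}^B(-1)^{d_{b,j}}\,(r^{b+1}\bmod p)\qquad(\rho\le j<N).$$
Then $|c_j(r)|\le(B+1)p\le8\nu^2$. Hence $0\le\sigma_{k,j}+c_j(r)<2^\rho$.

**Encoding.** The string $\tau$ consists of independent uniform variables $t_b\in\{0,1\}$ for $b\in[B]$, and $r_k\in[4B]$ and $l_k\in\{0,\dots,\rho-1\}$ for $k\in[H]$. Copy the leftover bits, and put
$$w_{k,j}=\text{bit number $l_k$ of }\ \sigma_{k,j}+c_j(r_k),\qquad x_b=d_b+t_bw_{k(b)}.$$
Here bit 0 is the least significant bit.

To invert $E_\tau$, first recover each $d_b=x_b+t_bw_{k(b)}$, and hence each $c_j$. Fix $k$ and write $l=l_k$. The bits $w_{k,0},\dots,w_{k,\rho-1}$ equal $y_{k,l},\dots,y_{k,l+\rho-1}$. For $j\ge\rho$, the bit $w_{k,j}$ is $y_{k,j+l}$ plus a function of $c_j(r_k)$ and $y_{k,j},\dots,y_{k,j+l-1}$. So the remaining bits of $y_k$ can be recovered one at a time. Thus $E_\tau$ is injective.

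**The check.** For an arbitrary word, put $\hat d_0=0$ and $\hat d_b=x_b+t_bw_{k(b)}$. The check contains the leftover bits. For each $k\in[H]$ and $0\le b\le B$, it also has an entry containing the Hamming weight and the first $\rho$ bits of $w_k+\hat d_b$.

**Complexity.** Entry $(k,b)$ has at most $2\rho$ bits. In $f_{s,\Delta}(\tau,\tau')$ it depends only on $r_k,l_k$ and, if $b\ge1$, on $r_{k(b)},l_{k(b)},t_b,t_b'$. The leftover bits do not depend on $(\tau,\tau')$. The complexity is therefore
$$O\big(HB\cdot\rho\cdot(B\rho)^2\big)=O(\rho^7h^7).$$

**Error.** Fix $s$ and $\Delta\ne0$. We may assume that $\Delta$ vanishes on the leftover bits. Write $\Delta^w_k$ and $\Delta^x_b$ for its blocks. The shift changes $\hat d_b$ by $\Delta^x_b+t_b\Delta^w_{k(b)}$. As in Stage 1 above, some $\hat d_{b^*}$ changes, except with probability at most $2^{-h}$. Condition on values of the $t_b$ for which this happens.

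Fix $k$. For at least one $b\in\{0,b^*\}$, the vector $w_k+\hat d_b$ changes by a fixed nonzero vector. Let $D$ be the support of that vector. If $D$ meets the first $\rho$ positions, the check changes. Otherwise, consider the change in Hamming weight, which is
$$\sum_{j\in D}(-1)^{d_{b,j}}(1-2w_{k,j}). \tag{8}$$
Fix $r_k=r$. Multiply (8) by $2^{l_k}$ and sum over all values of $l_k$. The result is
$$\sum_{j\in D}(-1)^{d_{b,j}}\big(2^\rho-1-2\sigma_{k,j}-2c_j(r)\big).$$
Modulo $p$, this is a polynomial in $r$ of degree at most $B+1\le2B$. Its coefficient of $r^{b+1}$ is $-2|D|$, which is nonzero modulo $p$. The $4B$ values of $r$ are distinct modulo $p$, so the polynomial is nonzero at half of them or more. For each such $r$, some $l_k$ makes (8) nonzero.

So each $k$ detects the shift with probability at least $1/(2\rho)$, independently for different $k$. The error is at most
$$2^{-h}+\Big(1-\frac1{2\rho}\Big)^{2\rho h}\le2\cdot2^{-h}.\qquad∎$$

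**Proof of Theorem 2.** Choose $q$ and $h$ as for Theorem 1. Choose a power of two $\ell=O((\kappa\log\nu)^7)$ that exceeds $\log q$ and the complexity bound of Proposition 10 for all lengths up to $\nu$.

Put $\nu_0=\nu-\log(q^2\ell)$. If $\nu_0<2$, the claim is vacuous for large $C$. Otherwise apply Proposition 10 at length $\nu_0$, and then Lemma 4 with $I$ and $\Gamma$ elementary abelian 2-groups. This gives at least $2^\nu/(2q^2\ell)$ messages and error at most $36/q<2^{-\kappa}$. ∎

## 6. The lower bound

We use Green's arithmetic removal lemma [6]: for every $\eta>0$ there is $\eta'>0$ with the following property. Let $V_1,V_2,V_3$ be subsets of an abelian group of order $n$. If $x-y=d$ has at most $\eta'n^2$ solutions in $V_1\times V_2\times V_3$, then all solutions can be destroyed by deleting at most $\eta n$ elements from each set.

**Proof of Theorem 3.** By passing to subsequences, it suffices to consider codes with $n\le c\,m$ for a fixed $c$. By (2), every $A_s$ has at least two elements.

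Fix a constant $D$. Call $s$ *exposed* if $|A_s|\le D$ and its two most likely encodings $x_s,y_s$ have total probability greater than $\varepsilon_s$. We claim that only $o(n)$ messages are exposed.

Let $s$ be exposed, and put $d_s=x_s-y_s$. Every representation of $d_s$ as a difference of two elements of $U$ has the form $(x_s+\Delta)-(y_s+\Delta)$. At least one of these two elements lies in $A_s$, since otherwise $\Delta$ would succeed with probability greater than $\varepsilon_s$. So $d_s$ has at most $2D$ such representations.

Let $V=\{d_s:s\text{ exposed}\}$. The equation $x-y=d$ has at most $2Dn=o(n^2)$ solutions in $U\times U\times V$. By the removal lemma, $o(n)$ deletions destroy them all. Each deletion destroys at most $2D$ of the solutions $(x_s,y_s,d_s)$. This proves the claim.

The two most likely encodings of $s$ have total probability at least $2/|A_s|$. So with $D=2/\varepsilon$, every $s$ with $|A_s|<2/\varepsilon$ is exposed. Hence $|U|\ge(2-o(1))m/\varepsilon$. Applying the first bound in (2) to a smallest $A_s$ gives $\varepsilon n\ge(1-1/m)|U|$. This proves the first assertion.

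If the codes are G-optimal, then $\varepsilon_s=1/|A_s|$. With $D=2c$, every $s$ with $|A_s|\le2c$ is then exposed. There are at least $m/2\ge n/(2c)$ such messages, contradicting the claim. So $n/m\to\infty$. ∎

## 7. Efficiency, an application, and open questions

**Efficiency.** The only random choices in constructing the codes are the maps $i\mapsto\tau_i$ and $g$ in Lemma 4. Its proof considers only $12\ell$ events at a time. It is therefore enough for the two maps to be $24\ell$-wise independent, and independent of each other. Their ranges have sizes that are powers of two, so random polynomials of degree less than $24\ell$ over binary fields suffice. This gives a public description of $\mathrm{poly}(\kappa)$ bits in Theorem 1, and of $\mathrm{poly}(\kappa,\log\nu)$ bits in Theorem 2. With probability at least $1-2^{-6\ell}$, the sampled code works for all messages and all shifts.

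The remaining steps run in time polynomial in $\kappa$ and $\log|G|$. In Section 3.2, use a polynomial-time constructible concatenated code of constant rate and relative distance $1/4$ [13]. In Section 5, the allowed strings are defined by conditions on windows of $O(\log\nu)$ bits, so they can be indexed by dynamic programming. The decoder reads $i$, inverts $E_{\tau_i}$ as described in the proofs, and accepts only if it obtains a message whose re-encoding is the received word.

**Secret sharing with cheating detection.** By Theorem 1 and Bertrand's postulate, we may encode a $u$-bit secret in a prime field $\mathbb F_p$ with $\log p=u+2\kappa+O(\log\kappa)$. Following [2], share the codeword among fewer than $p$ players with Shamir's scheme. The shares of an unqualified coalition are independent of the codeword, and altering them adds an offset to the reconstructed value. So the coalition causes a wrong secret to be accepted with probability at most $2^{-\kappa}$, even if it knows the secret. The overhead per share is $2\kappa+O(\log\kappa)$ bits for every secret length. This matches the lower bound of Ogata, Kurosawa and Stinson [9] for this model, up to the $O(\log\kappa)$ term.

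**Open questions.** As $u\to\infty$, the quantity $\varpi(\kappa,u)-2\kappa$ lies between $1-o(1)$ and $O(\log\kappa)$. I do not know whether it is bounded independently of $\kappa$. I also do not know whether the dependence on $\nu$ in Theorem 2 can be removed. The existence question for exact strong external difference families raised in [10] is not addressed here.
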